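\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Hm}{\mathcal H^{N-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\Sub}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Boundary positivity in Robin problems]{Necessary and sufficient conditions for boundary positivity in Robin problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when nonnegative solutions of Robin problems for the $p$-Laplacian stay away from zero, in bounded domains with rectifiable boundary of finite measure. Bucur, Giacomini and Nahon proved that they do if the inverse of an isoperimetric profile $I$ is summable. We show that $\int_0(m/I(m))^{p'}\,dm/m<\infty$ is enough, and that the exponent $p'$ is optimal. In Gromov hyperbolic domains, which include all simply connected planar domains and all uniform domains, we give a necessary and sufficient geometric condition for every $p\in(1,\infty)$. This solves a problem of Bass, Burdzy and Chen in that class. For general domains we give an exact analytic criterion, and we prove that no criterion invariant under bi-Lipschitz maps exists.
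\end{abstract}

\maketitle

\section{Introduction}

This paper is about the domains in which the solution of a Robin problem is bounded below by a positive constant. Let $\Om\subset\R^N$, $N\ge2$, be bounded, open and connected, and let $1<p<\infty$, $\beta>0$. For $f\ge0$, $f\not\equiv0$, consider
\begin{equation}\label{pde}
\begin{cases}
-\Delta_pu=f&\text{in }\Om,\\
|\nabla u|^{p-2}\dfrac{\partial u}{\partial\nu}+\beta|u|^{p-2}u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
In a smooth domain, Hopf's lemma gives
\begin{equation}\label{pos}
\inf_\Om u>0.
\end{equation}
In a rough domain, a large amount of absorbing surface may lie behind a narrow passage, and \eqref{pos} may fail.

Bass, Burdzy and Chen \cite[Problem 1.2]{BBC} asked for necessary and sufficient geometric conditions for \eqref{pos}. They considered harmonic functions equal to $1$ on an interior ball, and called the whole surface \emph{active} when \eqref{pos} holds. By probabilistic methods they solved the problem for certain families of domains exhausted by uniformly Lipschitz ones. In the plane they built on the study of trap domains by Burdzy, Chen and Marshall \cite{BCM}. More recently David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} obtained \eqref{pos} for linear equations in uniform domains carrying a doubling boundary measure of dimension larger than $N-2$; see also \cite{WYY}.

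The closest work to ours is that of Bucur, Giacomini and Nahon \cite{BGN}. They treat every $p$ and every domain with rectifiable boundary of finite measure, and prove \eqref{pos} when $1/I$ is summable, $I$ being an isoperimetric profile. They also observe that this condition seems to miss the threshold for logarithmic cusps.

We work in the setting of \cite{BGN}. Theorem \ref{t:iso} replaces their hypothesis by a weaker one on the same profile, with an exponent which Theorem \ref{t:cusp} shows to be optimal. Theorem \ref{t:exact} shows that, for bounded $f$, property \eqref{pos} depends only on $\Om$ and $p$: it is equivalent to the boundedness of the solution of one Neumann problem. Our main result, Theorem \ref{t:hyp}, turns this into a necessary and sufficient \emph{geometric} condition when $\Om$ is Gromov hyperbolic. It requires no Lipschitz approximation, no doubling property and no Poincar\'e inequality on $\Om$.

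One would like such a condition in every domain. Theorem \ref{t:unstable} shows that \eqref{pos} can be destroyed by a bi-Lipschitz map with constant arbitrarily close to $1$. Hence no condition that is insensitive to bounded distortion of lengths, areas and capacities can characterize \eqref{pos} in general.

The method is to regard $-\log u$ as a subsolution of a Neumann problem. In Section \ref{s:global} we estimate it by the level set technique of Maz'ya and Talenti \cite{Ma,Ta}. In Section \ref{s:hyp} we adapt the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. The new point there is a family of cut-off functions whose gradients are supported in John subdomains.

\section{Global lower bounds}\label{s:global}

From now on $\partial\Om$ is rectifiable, $\Hm(\partial\Om)<\infty$, and $f\in L^{p'}(\Om)$, where $p'=p/(p-1)$. We put $\beta_*=\beta^{1/(p-1)}$. Infima and suprema of Sobolev functions are essential ones.

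A function of $W^{1,p}(\Om)$, extended by zero, has two one-sided approximate limits at $\Hm$-a.e.\ point of $\partial\Om$. Let $\Sigma$ be the set of pairs (point, side) such that $\Om$ has density one on that side, and let $\sigma$ be the measure induced on $\Sigma$ by $\Hm$. Thus cracks count twice, and traces are functions on $\Sigma$. For measurable $\om\subset\Om$, let $\partial^e\om$ be the set of pairs at which $\om$ has density one. Set
\[
P^e(\om)=\sigma(\partial^e\om),\qquad P^i(\om)=P(\om,\Om).
\]
For sets of finite perimeter these are the exterior and interior perimeters of \cite{BGN}. If a function vanishes outside $\om$, its trace vanishes outside $\partial^e\om$.

Let $X=W^{1,p}(\Om)\cap L^\infty(\Om)$, and let $X(\om)$ consist of the functions of $X$ that vanish a.e.\ outside $\om$. We write
\[
A(\xi)=|\xi|^{p-2}\xi,\qquad \la v,\vp\ra=\int_\Om A(\nabla v)\cdot\nabla\vp\,dx.
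\]
We use three known facts, see \cite{AFP,BG} and \cite[Section 2]{BGN}. First, \eqref{pde} has a unique variational solution $u\ge0$. It satisfies
\begin{equation}\label{weak}
\la u,\vp\ra+\beta\int u^{p-1}\vp\,d\sigma=\int_\Om f\vp\,dx\qquad(\vp\in X),
\end{equation}
and, being $p$-superharmonic, it is locally bounded away from zero. Second, $\int|v|^pd\sigma$ is weakly lower semicontinuous on $W^{1,p}(\Om)$. Third, the Sobolev inequality in $BV(\R^N)$ gives
\begin{equation}\label{bv}
\|\psi\|_{L^{N/(N-1)}(\Om)}\le C_N\Big(\int_\Om|\nabla\psi|\,dx+\int|\psi|\,d\sigma\Big)\qquad(\psi\in X).
\end{equation}

Fix a closed ball $B\subset\Om$. The following observations will be used repeatedly.
\begin{itemize}
\item[(a)] \emph{Truncation.} Let $w\in W^{1,p}(\Om)$, $w_+\in X$, $b\ge0$. Suppose that $\la w,\vp\ra\le b\int\vp\,d\sigma$ for all $0\le\vp\in X(\om)$ vanishing on $\{w\le0\}$. Then $w_+$ satisfies this inequality for all $0\le\vp\in X(\om)$. To see it, test with $\vp\min\{w_+/\e,1\}$ and let $\e\to0$.
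\item[(b)] \emph{Comparison.} If $\vp=(w-v)_+$ vanishes on $B$ and $\la w,\vp\ra\le\la v,\vp\ra$, then $w\le v$, by strict monotonicity of $A$.
\item[(c)] \emph{Existence.} Let $\om\subset\Om\setminus B$, $E\subset\Sigma$ and $K>0$. The functional $\frac1p\int|\nabla g|^p-\int_Eg\,d\sigma$ has a minimizer in $\{g\in X(\om):0\le g\le K\}$. It satisfies $\la g,\vp\ra\le\int_E\vp\,d\sigma$ for $0\le\vp\in X(\om)$, with equality if $\sup g<K$.
\end{itemize}
For (c), suppose that $g_n\rightharpoonup g$ with $0\le g_n\le K$. Lower semicontinuity, applied to $1-|g_n-g|/K\rightharpoonup1$, shows that the traces converge in $L^1(\sigma)$. The constraint $g\ge0$ is inactive, since taking the positive part does not increase the functional.

The link between the Robin and Neumann problems is the following. For $T,\e>0$ let
\begin{equation}\label{log}
w=\frac1{\beta_*}\Big(\log\frac{T+\e}{u+\e}\Big)_+\in X.
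\end{equation}
Test \eqref{weak} with $\vp(u+\e)^{1-p}$, discard the term containing $f$ and the term containing $|\nabla u|^p$, and use (a). This gives
\begin{equation}\label{sub}
\la w,\vp\ra\le\int\vp\,d\sigma\qquad(0\le\vp\in X).
\end{equation}

\subsection{The isoperimetric condition}
The profile introduced in \cite{BGN} is the nondecreasing function
\[
I(m)=\inf\big\{P^i(\om):\ |\om|\le|\Om|/2,\ P^e(\om)^{1/p}|\om|^{1/p'}\ge m\big\},\qquad \inf\emptyset=+\infty.
\]

\begin{theorem}\label{t:iso}
Assume that
\[
\Psi(m):=\int_0^m\Big(\frac{s}{I(s)}\Big)^{p'}\frac{ds}{s}
\]
is finite for small $m$. Let $T>0$ satisfy $|\{u<T\}|\le|\Om|/2$, and put $m_T=P^e(\Om)^{1/p}|\{u<T\}|^{1/p'}$. Then
\[
\inf_\Om u\ge T\exp\big(-p'\beta_*\Psi(m_T)\big)>0.
\]
\end{theorem}

Let us first compare this with \cite[Theorem 1]{BGN}. If $J(m)=\int_0^mds/I(s)$, then $s/I(s)\le J(s)$, so $p'\Psi\le J^{p'}$. Hence the summability of $1/I$ implies our hypothesis. Moreover, the condition $\beta^{1/p}J(m_T)\le\frac12$, under which \cite{BGN} obtain $\inf u\ge T/2$, gives here $\inf u\ge Te^{-2^{-p'}}>T/2$.

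\begin{proof}
Let $w$ be as in \eqref{log}. For $0<t<\sup w$ put
\[
\om_t=\{w>t\}\subset\{u<T\},\quad a(t)=P^e(\om_t),\quad v(t)=|\om_t|,\quad m(t)=a(t)^{1/p}v(t)^{1/p'}.
\]
Testing \eqref{sub} with $\min\{(w-t)_+,h\}$ gives
\[
\int_{\{t<w<t+h\}}|\nabla w|^p\le h\,a(t).
\]
In particular $a(t)>0$, since $(w-t)_+$ is not constant. Apply the coarea formula and H\"older's inequality, and let $h\to0$. For a.e.\ $t$ we obtain
\[
I(m(t))\le P^i(\om_t)\le a(t)^{1/p}(-v'(t))^{1/p'}.
\]
Since $a$ is nonincreasing, it follows that
\[
1\le\Big(\frac{m}{I(m)}\Big)^{p'}\frac{-v'}{v}\le p'\Big(\frac{m}{I(m)}\Big)^{p'}\frac{-m'}{m}=-p'\frac{d}{dt}\Psi(m(t))\quad\text{a.e.}
\]
The function $\Psi(m(t))$ is nonincreasing and lies between $0$ and $\Psi(m_T)$. Therefore $\sup w\le p'\Psi(m_T)$, and we let $\e\to0$.
\end{proof}

\subsection{An exact criterion}
Consider the Neumann problem with unit flux:
\begin{equation}\label{V}
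V\in X(\Om\setminus B),\qquad \la V,\vp\ra=\int\vp\,d\sigma\quad\text{for all }\vp\in X(\Om\setminus B).
\end{equation}
Put $\M=\sup V$ if this problem has a solution, and $\M=+\infty$ otherwise. Let $\Sub$ be the set of nonnegative $w\in X(\Om\setminus B)$ that satisfy \eqref{sub}. By (a), it is enough to check \eqref{sub} for $\vp\in X(\Om\setminus B)$. We have
\begin{equation}\label{M}
\M=\sup_{w\in\Sub}\ \sup_\Om w.
\end{equation}
Indeed, if $V$ exists, it is the largest element of $\Sub$ by (b). If the right-hand side is finite, then (c) with a larger $K$ produces $V$.

Finally, let $u_B$ minimize $\int|\nabla v|^p+\beta\int|v|^pd\sigma$ under the constraint $v=1$ on $B$. Then $0\le u_B\le1$. For $p=2$ this is the function studied in \cite{BBC}.

\begin{theorem}\label{t:exact}
We have
\[
e^{-\beta_*\M}\le\inf_\Om u_B\le\frac1{1+\beta_*\M},\qquad \inf_\Om u\ge e^{-\beta_*\M}\inf_Bu.
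\]
Conversely, if \eqref{pos} holds for one $\beta$ and one bounded $f$, then $\M<\infty$.
\end{theorem}

We call $\Om$ \emph{$p$-active} if $\M<\infty$. By the theorem, this does not depend on $B$. For $p=2$ and the domains of \cite{BBC}, the bounds on $u_B$ can also be read from the probabilistic representation in \cite[Lemma 2.4 and Remark 2.5]{BBC}.

\begin{proof}
With $T=\inf_Bu$, the function \eqref{log} belongs to $\Sub$. So does the function built in the same way from $u_B$ and $T=1$. Both lower bounds follow from \eqref{M}.

If $\iota=\inf u_B>0$, then $v=(1-u_B)/(\beta_*\iota)$ satisfies $\la v,\vp\ra\ge\int\vp\,d\sigma$ for $0\le\vp\in X(\Om\setminus B)$. By (b) and \eqref{M}, $\M\le(1-\iota)/(\beta_*\iota)$. This is the upper bound.

For the converse we use De Giorgi's iteration in the following form. If
\begin{equation}\label{dg}
h\,|\{z>t+h\}|^{1-1/N}\le C|\{z>t\}|\qquad(t\ge1,\ 0<h\le1),
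\end{equation}
then $z\le t+2$ as soon as $t\ge1$ and $|\{z>t\}|\le\e_0(C,N)$.

Let $f$ be bounded. Testing \eqref{weak} with $\min\{(u-t)_+,h\}$ and using \eqref{bv} gives \eqref{dg} for $z=u$. So $u$ is bounded. Assume \eqref{pos}, and let $v=C_0(e^{\sup u}-e^u)\ge0$. Testing \eqref{weak} with $e^{(p-1)u}\vp$ shows that, if $C_0$ is large,
\[
\la v,\vp\ra\ge2\int\vp\,d\sigma+c\int_\Om|\nabla v|^p\vp-C\int_\Om\vp\qquad(0\le\vp\in X).
\]
Take $w\in\Sub$, $z=w-v$ and $\psi=\min\{(z-t)_+,h\}$. Put $\mathcal E=(A(\nabla w)-A(\nabla v))\cdot\nabla\psi\ge0$. Then
\[
\int_\Om\mathcal E+\int\psi\,d\sigma+c\int_\Om|\nabla v|^p\psi\le C\int_\Om\psi\le Ch|\{z>t\}|.
\]
Where $|\nabla\psi|>1+|\nabla v|$, we have $\mathcal E\ge c|\nabla\psi|^p\ge c|\nabla\psi|$. Hence, everywhere,
\[
\psi|\nabla\psi|\le C\big(\mathcal E+\psi+\psi|\nabla v|^p\big).
\]
Applying \eqref{bv} to $\psi^2$ gives \eqref{dg}, with a constant independent of $w$.

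Finally, $\int|\nabla\min\{w,t\}|^p\le tP^e(\Om)$ by \eqref{sub}. Poincar\'e's inequality on a smooth connected $\Om'$ with $B\subset\Om'\Subset\Om$ gives $|\{w>t\}\cap\Om'|\le C_{\Om'}t^{1-p}$. Thus $|\{z>t\}|\le\e_0$ for some $t$ independent of $w$, and $\M\le\sup v+t+2$.
\end{proof}

\section{Boundary behavior in hyperbolic domains}\label{s:hyp}

Let $d(z)=\operatorname{dist}(z,\partial\Om)$ and $B_z=B(z,d(z)/2)$. All curves are rectifiable and lie in $\Om$. We write $\ell$ for Euclidean length, $\lambda$ for the inner length distance, and $k$ for the quasihyperbolic distance, whose length element is $ds/d$. Geodesics for $k$ exist \cite{GO} and are denoted $[a,b]$. If $k(z,z')\le K$, then
\[
e^{-K}\le d(z')/d(z)\le e^K\quad\text{and}\quad\lambda(z,z')\le e^Kd(z).
\]
Also, $k(z,\cdot)\le\log2$ on $B_z$.

Put $(a|b)_o=\frac12(k(o,a)+k(o,b)-k(a,b))$. The domain is \emph{Gromov hyperbolic} if the following holds for some $\delta\ge1$.
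\begin{itemize}
\item[(T)] The points of $[o,a]$ and $[o,b]$ at the same distance $s\le(a|b)_o$ from $o$ are within distance $\delta$ of each other.
\end{itemize}
Then each side of a geodesic triangle lies within $\delta$ of the union of the other two, and
\begin{equation}\label{four}
(a|c)_o\ge\min\{(a|b)_o,(b|c)_o\}-\delta.
\end{equation}
Uniform and inner uniform domains are hyperbolic, and so are their quasiconformal images \cite{BHK}. This covers all simply or finitely connected bounded planar domains.

By \cite{BHK} and \cite[Theorem 0.1]{BB} (see also \cite[Theorem A]{GHW}), a hyperbolic domain has the Gehring--Hayman and ball separation properties, with $C_*=C_*(N,\delta)$:
\begin{itemize}
\item[(GH)] $\ell([a,b])\le C_*\lambda(a,b)$;
\item[(BS)] if $z\in[a,b]$, every curve from $a$ to $b$ meets $\{\lambda(z,\cdot)\le C_*d(z)\}$.
\end{itemize}
If only $k(z,[a,b])\le K$, then (BS) holds with $(C_*+1)e^K$ in place of $C_*$.

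Fix $x_0\in\Om$ and take $B=\overline{B_{x_0}}$. For $x\in\Om$, let $k_x=k(x_0,x)$, and let $\gamma=\gamma_x:[0,k_x]\to\Om$ be a geodesic from $x_0$ to $x$, parametrized by $k$-length. Put $\gamma(t)=x_0$ for $t<0$, and define
\[
r(t)=d(\gamma(t)),\qquad \pi(y)=\pi_x(y)=(y|x)_{x_0},\qquad S_t=\{y\in\Om:\pi(y)>t\}.
\]
The set $S_t$ is the part of $\Om$ that lies beyond $\gamma(t)$, in the direction of $x$. For $t<0$ it is all of $\Om$. The function $\pi$ is $1$-Lipschitz for $k$, and $\pi(\gamma(t))=t$ on $[0,k_x]$. It is nonincreasing along geodesics going to $x_0$ and nondecreasing along geodesics going to $x$. Set
\[
W(x)=\int_{-1}^{k_x}\Big(\frac{P^e(S_t)}{r(t)^{N-p}}\Big)^{\frac1{p-1}}dt.
\]

\begin{theorem}\label{t:hyp}
A Gromov hyperbolic domain $\Om$ is $p$-active if and only if $\sup_\Om W<\infty$. More precisely, with $C=C(N,p,\delta)$,
\[
C^{-1}\sup_\Om W\le\M\le C\sup_\Om W,
\]
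and the lower semicontinuous representative of $u$ satisfies
\[
u(x)\ge e^{-C\beta_*W(x)}\inf_Bu\qquad\text{for every }x\in\Om.
\]
\end{theorem}

In terms of Euclidean arc length, $W(x)$ is essentially $\int_{[x_0,x]}(P^e(S)/d^{N-1})^{1/(p-1)}ds$. Thus it compares the surface lying behind each point of the geodesic with the size of the passage at that point.

In the rest of this section, constants depend only on $N,p,\delta$. The geometry is contained in the next lemma, which we prove at the end of the section. Recall that $G$ is a $C$-John domain with center $z$ if each $y\in G$ can be joined to $z$ by a curve on which the length travelled from $y$ is at most $C\operatorname{dist}(\cdot,\partial G)$.

\begin{lemma}\label{l:geo}
There is a constant $L\ge\delta+2$ such that, for all $x\in\Om$ and $t\in[L,k_x]$, there exist a set $G_t\subset\Om$ and $\eta_t\in X$, $0\le\eta_t\le1$, with the following properties.
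\begin{itemize}
\item[(i)] $\eta_t=0$ on $\{\pi\le t-L+1\}$, $\eta_t=1$ on $\{\pi\ge t-1\}$, and $|\nabla\eta_t|\le Cr(t)^{-1}1_{G_t}$.
\item[(ii)] $G_t$ is a $C$-John domain, $B_{\gamma(t)}\subset G_t\subset B(\gamma(t),Cr(t))$, and $|\pi-t|<L$ on $G_t$.
\end{itemize}
\end{lemma}

Let $q=pN/(N-1)$ and $r=r(t)$. We combine the Sobolev--Poincar\'e inequality in John domains \cite{Bo} with a chain of balls along $[\gamma(t),z]$. Whenever $k(z,\gamma(t))\le3L$, this gives
\begin{equation}\label{sp}
\Big(r^{-N}\int_{G_t}|\phi-\phi_{B_z}|^q\Big)^{p/q}\le Cr^{p-N}\int_{\widetilde G}|\nabla\phi|^p,\qquad \widetilde G=G_t\cup\bigcup_{\xi\in[\gamma(t),z]}B_\xi.
\end{equation}
Here $\phi_{B_z}$ is the mean value of $\phi$ on $B_z$. The same inequality holds for $t=k_x$ with $B_x$ in place of $G_t$. We fix $\tau\in(1,p)$ so close to $1$ that
\[
\theta:=\tau(p-1)<\min\{p,\ q(1-\tau/p)\},
\]
and we put $\Phi(\zeta)=(1+\zeta)^{1-\tau/p}-1$.

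\begin{lemma}\label{l:it}
The following bounds hold a.e.\ in $B(x,d(x)/4)$.
\begin{itemize}
\item[(A)] If $w\in\Sub$, then $w\le CW(x)$.
\item[(B)] Let $t_0\in[L,k_x]$ and $0\le w\in X$. If $\la w,\vp\ra\le0$ for all $0\le\vp\in X(S_{t_0-L})$, then $w\le C\big(r(t_0)^{-N}\int_{G_{t_0}}w^p\big)^{1/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
This is a version of the iteration in \cite{KM}. In case (A) put $t_0=0$, $\eta_{t_0}=1$ and $G_{t_0}=\emptyset$. Let $t_j=t_0+jL$, and let $n$ be the last index with $t_n\le k_x$. For $j\le n$ write $r_j,\eta_j,G_j$ for the objects associated with $t_j$. Put $G_{n+1}=B_x$ and $r_{n+1}=d(x)$. Then $\eta_j=1$ on $G_{j+1}$, and $r_{j+1}$ is comparable to $r_j$.

For $j\le n$, let $\mu_j=P^e(S_{t_j-L})$ in case (A) and $\mu_j=0$ in case (B). Put $\mu_{n+1}=0$. For a small $\kappa$, to be chosen below, define
\[
l_{j+1}=l_j+e_j,\qquad e_{j+1}=\max\Big\{\frac{e_j}2,\ \big(\kappa^{-1}\mu_{j+1}r_{j+1}^{p-N}\big)^{\frac1{p-1}}\Big\}.
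\]
In case (A) we start from $l_0=0$ and $e_0=(\kappa^{-1}\mu_0r_0^{p-N})^{1/(p-1)}$. In case (B) we start from $l_0=e_0$, any number larger than $(\kappa^{-1}r_0^{-N}\int_{G_0}w^\theta)^{1/\theta}$. With $\zeta_j=(w-l_j)_+/e_j$, we claim that
\begin{equation}\label{ind}
r_j^{-N}\int_{G_j\cap\{w>l_j\}}(1+\zeta_j)^\theta\le\kappa\qquad(0\le j\le n+1).
\end{equation}
This holds for $j=0$. Assume it for some $j\le n$, and use the test function $(1-(1+\zeta_j)^{1-\tau})\eta_j^p$, which takes values in $[0,1]$. Young's inequality gives
\[
\int\frac{|\nabla\zeta_j|^p\eta_j^p}{(1+\zeta_j)^\tau}\le C\int_{\{w>l_j\}}(1+\zeta_j)^\theta|\nabla\eta_j|^p+Ce_j^{1-p}\mu_j\le C\kappa r_j^{N-p}.
\]
Since $\Phi(\zeta)^p\le(1+\zeta)^\theta$, the same bound holds for $\int|\nabla(\eta_j\Phi(\zeta_j))|^p$. The function $\eta_j\Phi(\zeta_j)$ vanishes on $B_{\gamma(t_j-L)}$. So \eqref{sp} yields
\[
r_{j+1}^{-N}\int_{G_{j+1}}\Phi(\zeta_j)^q\le C\kappa^{q/p}.
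\]
On $\{w>l_{j+1}\}$ we have $\zeta_j>1$ and $1+\zeta_{j+1}\le2\zeta_j$, hence $(1+\zeta_{j+1})^\theta\le C\Phi(\zeta_j)^q$. As $q>p$, \eqref{ind} follows for $j+1$ if $\kappa$ is small.

The function $\zeta_{n+1}$ is a weak subsolution of the $p$-Laplace equation in $B_x$. The interior supremum estimate \cite[Theorem 3.34]{HKM} and \eqref{ind} give $\zeta_{n+1}\le C$ in $B(x,d(x)/4)$. In that ball, therefore,
\[
w\le C\sum_je_j\le Ce_0+C\sum_{j=0}^n(\mu_jr_j^{p-N})^{\frac1{p-1}}.
\]
This proves (B). In case (A), the term of index $j\ge1$ is bounded by a constant times the part of the integral $W(x)$ over $(t_j-L-1,t_j-L)$. The term $j=0$ and $e_0$ are bounded in the same way by the part over $(-1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
Lemma \ref{l:it}(A), together with \eqref{M} and \eqref{log}, gives the upper bound on $\M$ and the pointwise bound on $u$. It remains to prove $W(x)\le C\M$ when $V$ exists. Put $m(t)=\inf_{S_t}V\in[0,\M]$. We claim that, for $1\le t<k_x-3L$,
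\begin{equation}\label{gain}
m(t+3L)-m(t)\ge c\Lambda,\qquad\text{where }\Lambda=\big(P^e(S_{t+3L})\,r^{p-N}\big)^{\frac1{p-1}},\ r=r(t).
\end{equation}
We may assume $\Lambda>0$. Let $h=(V-m(t))_+$ and $s=t+2L$. Note that $S_t\cap B=\emptyset$.

\smallskip\noindent\emph{Step 1: $h\ge c\Lambda$ on a fixed portion of $G_s$.}
Apply (c) with $\om=S_t$, $E=\partial^eS_{t+3L}$ and $K>\M$. By (b), the minimizer is at most $h$, so it solves the equation. Divide it by $\Lambda$. We obtain $g\in X(S_t)$ with $0\le\Lambda g\le h$ and
\[
\la g,\vp\ra=\frac{r^{N-p}}{\sigma(E)}\int_E\vp\,d\sigma\qquad(\vp\in X(S_t)).
\]
Testing with $\min\{g,b\}$, $b>0$, and with $1-(1+g)^{1-\tau}$ gives
\begin{equation}\label{eng}
\int_{\{g\le b\}}|\nabla g|^p\le b\,r^{N-p},\qquad\int\frac{|\nabla g|^p}{(1+g)^\tau}\le Cr^{N-p}.
\end{equation}
Since $g=0$ on $B_{\gamma(t-1)}$, inequality \eqref{sp} for $\Phi(g)$ gives
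\begin{equation}\label{high}
r^{-N}\int_{G_s}(1+g)^{q(1-\tau/p)}\le C.
\end{equation}
Now test with $\eta_s$, split $G_s$ according to whether $g\le b$, and use H\"older's inequality with \eqref{eng}:
\[
1\le Cr^{p-1-N}\int_{G_s}|\nabla g|^{p-1}\le Cb^{1/p'}+C\Big(r^{-N}\int_{G_s\cap\{g>b\}}(1+g)^\theta\Big)^{1/p}.
\]
Fix $b$ so that the first term on the right is $\frac12$. Since $\theta<q(1-\tau/p)$, H\"older's inequality and \eqref{high} give
\begin{equation}\label{portion}
|G_s\cap\{h>b\Lambda\}|\ge cr^N.
\end{equation}

\smallskip\noindent\emph{Step 2: the bound spreads to $S_{t+3L}$.}
For $\e>0$ let $w=\big(\log\frac{b\Lambda}{h+\e}\big)_+$. As in \eqref{sub}, testing \eqref{V} with $\vp(h+\e)^{1-p}$ gives $\la w,\vp\ra\le0$ for $0\le\vp\in X(S_t)$. Testing with $\eta_{t+L}^p(h+\e)^{1-p}$ and using Young's inequality gives
\begin{equation}\label{logc}
\int_{S_{t+L}}|\nabla w|^p\le Cr^{N-p}.
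\end{equation}
We have $G_s\subset S_{t+L}$, and $w$ vanishes on the set in \eqref{portion}. So \eqref{sp} and \eqref{logc} show that $w_{B_{\gamma(s)}}\le C$.

Let $y\in S_{t+3L}$ and $t_0=t+3L$, so that $t_0<\pi(y)\le k_y$. Denote by $S^y,G^y$ the sets built from $\gamma_y$. By (T), $k(\gamma_y(t_0),\gamma(t_0))\le\delta$. By \eqref{four},
\[
G^y_{t_0}\subset S^y_{t_0-L}\subset S_{t+2L-\delta}\subset S_{t+L}.
\]
The geodesic $[\gamma_y(t_0),\gamma(s)]$ has length at most $L+\delta$. The values of $\pi$ at its ends are at least $t_0-\delta$ and $s$, so $\pi\ge s-\delta$ along it. The balls $B_\xi$ centered on it therefore lie in $S_{t+L}$.

Thus \eqref{sp} and \eqref{logc} give $r^{-N}\int_{G^y_{t_0}}w^p\le C$. By Lemma \ref{l:it}(B), $w\le C$ a.e.\ near $y$. Letting $\e\to0$, we get $h\ge c\Lambda$ in $S_{t+3L}$, which is \eqref{gain}.

\smallskip\noindent\emph{Step 3: summation.}
Integrate \eqref{gain} in $t$. The integral of the left-hand side is at most $3L\M$. Hence the part of $W(x)$ coming from $t>3L+1$ is at most $C\M$.

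The remaining part is at most $C(P^e(\Om)d(x_0)^{p-N})^{1/(p-1)}$. Take a cut-off function $\eta$ equal to $0$ on $B$ and to $1$ outside $B(x_0,\frac34d(x_0))$. Since $\int|\nabla V|^p=\int V\,d\sigma\le\M P^e(\Om)$, we have
\[
P^e(\Om)=\la V,\eta\ra\le C\big(\M P^e(\Om)\big)^{1/p'}d(x_0)^{(N-p)/p}.
\]
So this part is also at most $C\M$.
\end{proof}

We end the section with the construction of the cut-off functions. The difficulty is that a slice $\{|\pi-t|<L\}$ may contain large pockets with tiny entrances. The function $\eta_t$ has to be constant in them.

\begin{proof}[Proof of Lemma \ref{l:geo}]
Let $t\in[2\delta+1,k_x]$, $z=\gamma(t)$ and $r=r(t)$. Put
\[
U=\{\pi\le t-1-2\delta\},\qquad S=\{\pi\ge t-1\}.
\]

\smallskip\noindent\emph{Step 1: curves from $U$ to $S$.}
Let $a\in U$ and $b\in S$. By \eqref{four}, $(a|b)_{x_0}\le\pi(a)+\delta<t-1$. By (T), the point of $[x_0,b]$ at distance $t-1$ from $x_0$ is then within $\delta$ of both $\gamma(t-1)$ and $[a,b]$. So $k(z,[a,b])\le2\delta+1$.

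Since $k(a,b)\ge2$, it follows that $\ell([a,b])\ge cr$, and (GH) gives $\lambda(a,b)\ge cr$. By (BS), every curve from $a$ to $b$ meets $\{\lambda(z,\cdot)\le C_0r\}$. Put
\[
Z=\{\lambda(z,\cdot)\le2C_0r\}.
\]
A curve from $U$ to $S$ either stays in $Z$ or crosses $\{C_0r\le\lambda(z,\cdot)\le2C_0r\}$. In both cases its length inside $Z$ is at least $2c_1r$, for some constant $c_1>0$.

\smallskip\noindent\emph{Step 2: the function $\eta_t$.}
Define
\[
F(y)=\inf_{\alpha:\,y\to U}\int_\alpha1_Z\,ds,\qquad \rho(y)=\sup_{\alpha:\,y\to x}\ \min_\alpha F,
\]
where $\alpha$ runs over the curves with the indicated ends. The function $F$ is $1$-Lipschitz for $\lambda$ and locally constant outside $Z$. It vanishes on $U$, and $F\ge2c_1r$ on $S$. We have $0\le\rho\le F$. Also $\rho\ge2c_1r$ on $S$, since $[y,x]\subset S$ when $y\in S$.

If a segment $\alpha\subset\Om$ joins $y_1$ to $y_2$, then $\rho(y_2)\ge\min\{\rho(y_1),\min_\alpha F\}$. Hence $\rho$ is locally $1$-Lipschitz, and it is locally constant on $\{\rho<F\}$. Set
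\[
\eta_t=\min\Big\{\Big(\frac{\rho}{c_1r}-1\Big)_+,1\Big\},\qquad G=\{y\in Z:\ c_1r<\rho(y)=F(y)<2c_1r\}.
\]
Then $\eta_t=0$ on $U$, $\eta_t=1$ on $S$, and $|\nabla\eta_t|\le(c_1r)^{-1}1_G$ a.e. The set $G$ meets neither $U$ nor $S$.

\smallskip\noindent\emph{Step 3: geodesics from $G$ to $z$ are John curves.}
Let $y\in G$ and $y'\in[y,z]$. We show that
\begin{equation}\label{john}
|\pi(y')-t|\le C,\qquad\ell([y,y'])\le Cd(y').
\end{equation}
By (T), $\gamma(\pi(y))$ is within $\delta$ of both $[y,x_0]$ and $[y,x]$. Hence $z$ is within $3\delta+1$ of both. By thinness of triangles, $y'$ is within $4\delta+1$ of both. The monotonicity of $\pi$ along these two geodesics gives the first bound in \eqref{john}.

Moreover, by (BS) there is $R=Cd(y')$ such that the ball $D=\{\lambda(y',\cdot)\le R\}$ meets every curve from $y$ to any of the points $x_0$, $x$, $z$. Since $\rho(y)=F(y)$, there are curves from $y$ to $x$ on which $\min F$ is arbitrarily close to $F(y)$. Therefore
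\begin{equation}\label{FD}
F\ge F(y)-2R\quad\text{on }D.
\end{equation}

Suppose first that $D$ meets $U$. Then \eqref{FD} gives $2R\ge c_1r$. By (GH), $\ell([y,y'])\le C_*\lambda(y,z)\le Cr\le CR$.

Suppose now that $D\cap U=\emptyset$. Take a curve $\alpha$ from $y$ to some $a\in U$ with $\int_\alpha1_Z\le F(y)+R$, and continue it by $[a,x_0]\subset U$. The resulting curve meets $D$, necessarily at a point $\xi\in\alpha$. By \eqref{FD}, the arc of $\alpha$ from $y$ to $\xi$ has length at most $3R$ inside $Z$. The function $\min\{\lambda(z,\cdot),2C_0r\}$ is $1$-Lipschitz and constant outside $Z$, and $y\in Z$. Hence
\[
\lambda(z,y)-\lambda(z,\xi)\le3R.
\]
On the other hand, all curves from $y$ to $z$ meet $D$, so
\[
\lambda(z,y)\ge\lambda(z,y')+\lambda(y',y)-2R\ge\lambda(z,\xi)+\lambda(y',y)-3R.
\]
Thus $\lambda(y,y')\le6R$, and (GH) completes the proof of \eqref{john}.

\smallskip\noindent\emph{Step 4: the set $G_t$.}
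Let $G_t$ be the union of the balls $B_{y'}$ with $y'\in[y,z]$ and $y\in G\cup\{z\}$. A point of $B_{y'}$ is joined to $z$ by a radius followed by $[y',z]$. By \eqref{john}, this is a John curve in $G_t$, of length at most $Cr$. Also $|\pi-t|\le C$ on $G_t$. It remains to take $L$ large.
\end{proof}

\begin{remark}
In a uniform domain, $\lambda$ is comparable to the Euclidean distance and quasihyperbolic geodesics are uniform curves \cite{GO}. Then $r(t)$ decays exponentially, and (T) with Step 1 above gives
\[
\Om\cap B(x,cr(t))\subset S_{t-C},\qquad S_t\subset B(x,Cr(t)),
\]
with constants depending on $\Om$ and $x_0$. So a uniform domain is $p$-active if and only if
\[
\sup_{x\in\Om}\int_0^1\Big(\frac{\Hm(\partial\Om\cap B(x,r))}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r<\infty.
\]
\end{remark}

\section{The case of cusps}

We now show that Theorem \ref{t:iso} is sharp. Let $h\in C^1([0,1])$ be convex and positive on $(0,1]$, with $h(0)=h'(0)=0$ and $h(2t)\le Ch(t)$. Put
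\[
\Om=\{(x_1,x'):0<x_1<1,\ |x'|<h(x_1)\},\qquad\Om_t=\Om\cap\{x_1<t\}.
\]

\begin{theorem}\label{t:cusp}
The following are equivalent:
\begin{itemize}
\item[(1)] $\Om$ is $p$-active;
\item[(2)] $\int_0^1(t/h(t))^{1/(p-1)}dt<\infty$;
\item[(3)] the hypothesis of Theorem \ref{t:iso} holds.
\end{itemize}
Moreover, the exponent $p'$ in that hypothesis cannot be replaced by any larger number.
\end{theorem}

\begin{proof}
Theorems \ref{t:iso} and \ref{t:exact} give (3)$\Rightarrow$(1).

For (1)$\Rightarrow$(2), take $B\subset\{x_1>1/2\}$. Let $a=\min\{1/h',n\}$ on $(0,1/2)$, $a=0$ on $[1/2,1)$, and $w(x)=\int_{x_1}^1a^{1/(p-1)}$. The function $a$ is nonincreasing, and $|\nu_1|\le h'$ on the lateral boundary. Integrating by parts along lines parallel to the axis, we get for $0\le\vp\in X$
\[
\la w,\vp\ra=-\int_\Om a\,\partial_1\vp\le\int a|\nu_1|\vp\,d\sigma\le\int\vp\,d\sigma.
\]
So $w\in\Sub$, and $\M\ge\int_0^{1/2}(h')^{-1/(p-1)}$. Since $h'(t)\le Ch(t)/t$, condition (2) follows.

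Next we compute the profile. Let $m(t)=t\,h(t)^{N-1-1/p}$, which is comparable to $P^e(\Om_t)^{1/p}|\Om_t|^{1/p'}$. We claim that, for small $t$,
\begin{equation}\label{prof}
I(m(t))\simeq h(t)^{N-1}.
\end{equation}
The upper bound comes from the sets $\Om_{Ct}$. For the lower bound, let $|\om|\le|\Om|/2$ and $P^i(\om)\le ch(t)^{N-1}$, with $c$ small. In the variables $(x_1,\xi)=(x_1,x'/h(x_1))$, the function $\chi=1_\om$ satisfies
\[
\int h^{N-1}|D_1\chi|+\int h^{N-2}|D_\xi\chi|\le CP^i(\om).
\]
By the first term, the fraction of the section $\{x_1=s\}$ occupied by $\om$ oscillates by at most $Cc$ for $s\in(t,1)$. Hence this fraction is at most $3/4$ when $t$ and $c$ are small.

Apply the $BV$ trace and Poincar\'e inequalities in each section, and in the Lipschitz domain $\Om\cap\{x_1>1/2\}$ for the flat end. They give $P^e(\om\setminus\Om_t)\le CP^i(\om)$. The isoperimetric inequality in $\R^N$ then gives $|\om\setminus\Om_t|\le Ch(t)^N$. Consequently $P^e(\om)^{1/p}|\om|^{1/p'}\le Cm(t)$. Since $2m(t)\le m(2t)\le Cm(t)$, this proves \eqref{prof}.

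By \eqref{prof}, for every $r>0$,
\[
\int_0\Big(\frac m{I(m)}\Big)^r\frac{dm}m<\infty\iff\int_0\Big(\frac t{h(t)^{1/p}}\Big)^r\frac{dt}t<\infty.
\]
Taking $r=p'$ gives (2)$\Leftrightarrow$(3). Finally, let $h(t)=t^p\log^\alpha(K/t)$ with $\alpha>0$ and $K$ large. The integrals above converge exactly when $\alpha r>p$. For $\alpha=p-1$ they converge for all $r>p'$, and yet $\Om$ is not $p$-active.
\end{proof}

These logarithmic cusps are thus $p$-active exactly when $\alpha>p-1$, while the condition of \cite{BGN}, which is the case $r=1$, requires $\alpha>p$.

\section{Instability in general domains}

\begin{theorem}\label{t:unstable}
Let $N\ge2$, $1<p<\infty$ and $0<\e<1/4$. There exist a $p$-active domain $\Om\subset\R^N$, with rectifiable boundary of finite measure, and a homeomorphism $H$ of $\R^N$, such that $H-\mathrm{id}$ is $2\e$-Lipschitz and $H(\Om)$ is not $p$-active.
\end{theorem}

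The phenomenon is analogous to the instability of the Liouville property found by Lyons \cite{Ly}. We attach to a cube a sequence of thin spikes with horizontal slits. In each spike, a function of $x_1$ alone is almost a solution. A slight change in the widths of the channels destroys this balance, and the effect accumulates.

\begin{proof}
\emph{Step 1: a layered model.}
A \emph{layering} is a rectangle $(0,2)\times(0,Y)$ divided into finitely many horizontal layers of rational thickness, with the following data. Each interface carries one slit, lying over $[\alpha,1]$ or $[\alpha,2]$ for some $\alpha\in[\frac12,1)$. Each layer carries a Lipschitz weight $a(x)$, with $|a-1|\le\e$ and $a=1$ outside $(\frac12,1)$.

Let $D$ be the rectangle minus the slits. Let $v\ge0$ be the unique minimizer of
\begin{equation}\label{model}
\frac1p\int_Da|v_x|^p-\int_0^Yv(2,y)\,dy
\end{equation}
among the $v\in W^{1,p}(D)$ with $v_y=0$ and $v(0,\cdot)=0$. In each layer $v$ is a function of $x$, and consecutive layers agree off the slit between them. Let $\bar v$ be the function in the top layer. We claim that
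\[
Z:=\sup\{\bar v(1):\text{all layerings}\}=\infty.
\]

Add a layer on top, and let its thickness tend to $0$. Its contribution to \eqref{model} is its thickness times a functional which is bounded below. So the minimizer in the old layers converges uniformly to the old minimizer. In the limit, the new top function equals $\bar v$ off the new slit. Over the slit, $a|\bar v'|^{p-2}\bar v'$ is constant, and the constant is $1$ if the slit reaches $x=2$. The computations below therefore hold up to arbitrarily small errors.

Fix a Lipschitz function $a_*$ on $[0,1]$, equal to $1$ at both ends, with $|a_*-1|\le\e$ and
\[
\vartheta:=\int_{1/2}^1a_*^{-1/(p-1)}\Big/\int_0^1a_*^{-1/(p-1)}<\frac12.
\]
Start from a layering with $\bar v(1)=z$, and let $\alpha_j=1-2^{-j-1}$. For $j=0,\dots,n-1$, add a layer with slit $[\alpha_j,1]$ and with weight $a_*$ rescaled to that interval. The value $\bar v(1)$ does not change, and the new value of $z-\bar v(\alpha_{j+1})$ is $\vartheta$ times the old value of $z-\bar v(\alpha_j)$. At the end, $\bar v(\alpha_n)\ge(1-\vartheta^n)z$.

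Now add a layer with slit $[\alpha_n,2]$ and weight $1$. Then
\[
\bar v(1)\ge(1-\vartheta^n)z+2^{-n-1}.
\]
If $Z$ were finite, we would get $\vartheta^nZ\ge2^{-n-1}$ for all $n$, which is impossible since $\vartheta<\frac12$.

\smallskip\noindent\emph{Step 2: the domain and the map.}
For each $n\ge1$, choose a layering with $\sup v>n$, and rescale it so that $Y=1$. Choose an integer $J=J_n$ such that all interfaces lie at heights in $J^{-1}\mathbb Z$. Prolong the rectangle to $(0,3)\times(0,1)$, with $a=1$ in the new part, and add the slits $[2,3]\times\{i/J\}$. Call the result $D_n$, and call its $J$ channels over $(2,3)$ the \emph{teeth}.

Let $s=s_n$ be small and $\varrho=s^p$. Put
\[
R_n=\{(sx,\,2^{-n}+J\varrho y):(x,y)\in D_n\}\times(\tfrac12,\tfrac12+\varrho)^{N-2},
\]
and let $O_n$ be the open face of $R_n$ in $\{x_1=0\}$. With $Q=(-1,0)\times(0,1)^{N-1}$, we set
\[
\Om=Q\cup\bigcup_n(R_n\cup O_n),\qquad B\subset Q.
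\]
Each requirement below holds if every $s_n$ is small enough in terms of $n$ and the $n$-th layering. We first require $2J\varrho<2^{-n}$ and $\sum J_ns_n\varrho_n^{N-2}<\infty$. Then $\Hm(\partial\Om)<\infty$.

Extend $a$ by $a(x,y)=2-a(x,y-1)$ for $1<y<2$, and by $1$ elsewhere. The function $\Theta(x,y)=\int_0^ya(x,y')\,dy'$ is Lipschitz and equals $y$ outside $(\frac12,1)\times(0,2)$. In the slab $2^{-n}<x_2<2^{-n}+2J\varrho$, let $H$ change only the second coordinate, into
\[
2^{-n}+J\varrho\,\Theta\Big(\frac{x_1}s,\frac{x_2-2^{-n}}{J\varrho}\Big).
\]
Outside these slabs let $H=\mathrm{id}$. Then $|DH-\mathrm{Id}|\le\e+C_ns_n^{p-1}\le2\e$.

\smallskip\noindent\emph{Step 3: $\Om$ is $p$-active.}
Divide $R_n$ into $J$ cells, each the product of $(0,3s)$ with a cube of side $\varrho$. All slits lie on faces of cells. In a cell, with transverse coordinates $\xi_i\in(0,\varrho)$, put
\[
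\phi=C_0\Big(\frac{4x_1}s-\frac{x_1^2}{2s^2}-\frac{c_0}{2s^2}\sum_{i=2}^N\xi_i(\varrho-\xi_i)\Big).
\]
This function is continuous across the cells and bounded independently of $n$, and $|\nabla\phi|\simeq C_0/s$. Its Hessian is diagonal, so
\[
\Delta_p\phi=|\nabla\phi|^{p-2}\sum_i\Big(1+(p-2)\frac{\phi_i^2}{|\nabla\phi|^2}\Big)\phi_{ii}\le0
\]
if $c_0=c_0(N,p)$ is small. On the lateral faces of a cell, $\partial_\nu\phi=C_0c_0s^{p-2}/2$. For $C_0=C_0(N,p)$ large, the outward flux $A(\nabla\phi)\cdot\nu$ is therefore at least $1$ on every face except the one in $O_n$. Integration by parts in each cell gives, for $0\le\psi\in X$,
\begin{equation}\label{spike}
\int_{R_n}A(\nabla\phi)\cdot\nabla\psi\ge\int_{\partial^eR_n}\psi\,d\sigma-Cs_n^{1-p}\int_{O_n}\psi\,d\Hm.
\end{equation}

On $O_n$ we have $|\phi|\le C\varrho/s$. Extend $\phi$ to $Q$ so that it vanishes outside the $\varrho_n$-neighborhoods of the sets $O_n$, and $|\nabla\phi|\le C/s_n$ in the $n$-th neighborhood. Then $\phi\in X$, and we may assume $\phi=0$ on $B$. On $\partial Q$, let $\mu=1+C\sum s_n^{1-p}1_{O_n}$. Fix exponents
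\[
\max\{N,p\}<r_1<Np,\qquad\max\Big\{1,\frac{N-1}{p-1}\Big\}<r_2<(N-1)p'.
\]
We require the series $\sum J_ns_n^{Np-r_1}$ and $\sum J_ns_n^{(N-1)p-(p-1)r_2}$ to converge. Then $\nabla\phi\in L^{r_1}(Q)$ and $\mu\in L^{r_2}(\partial Q)$.

Let $w\in\Sub$, $z=w-\phi$, $t\ge0$ and $\psi=(z-t)_+$. Subtract \eqref{spike} from \eqref{sub}, and use Young's inequality in $Q$:
\begin{multline}\label{stamp}
c\int_Q|\nabla\psi|^p+\sum_n\int_{R_n}(A(\nabla w)-A(\nabla\phi))\cdot\nabla\psi\\
\le C\int_{Q\cap\{z>t\}}|\nabla\phi|^p+\int_{\partial Q}\mu\psi\,d\Hm.
\end{multline}
The terms of the sum are nonnegative. Let $q_1,q_2$ be the Sobolev and trace exponents of $W^{1,p}(Q)$, or large numbers if $p\ge N$. Put
\[
\mathcal Y(t)=|Q\cap\{z>t\}|^{p/q_1}+\Hm(\partial Q\cap\{z>t\})^{p/q_2}.
\]
By \eqref{stamp}, H\"older's inequality and the lower bounds on $r_1,r_2$, there is $\kappa>0$ such that
\[
(t'-t)^p\mathcal Y(t')\le C\mathcal Y(t)^{1+\kappa}\qquad(t'>t\ge0).
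\]
Stampacchia's lemma \cite[Lemme 4.1]{St} gives $z\le t_*$ in $Q$, with $t_*$ independent of $w$. For $t=t_*$ the right-hand side of \eqref{stamp} vanishes, so $\psi=0$ in $\Om$. Hence $\M\le t_*+\sup\phi<\infty$.

\smallskip\noindent\emph{Step 4: $H(\Om)$ is not $p$-active.}
Consider functions on $H(R_n)$ that depend only on the first two variables, and write them in the coordinates $(x,y)\in D_n$. Take the energy $\frac1p\int|\nabla v|^p$, minus half the integral of $v$ over the $2J$ horizontal sides of the teeth. After division by $Js\varrho^{N-2}$, this becomes
\[
E_s(v)=\frac1p\int_{D_n}a\Big[\Big(v_x-\frac{\Theta_x}av_y\Big)^2+\Big(\frac{s^{1-p}}{Ja}\Big)^2v_y^2\Big]^{p/2}-\frac1{2J}\sum_{\text{sides}}\int_2^3v\,dx.
\]
On functions with $v_y=0$, it reduces to
\[
E_0(v)=\frac1p\int_{D_n}a|v_x|^p-\int_{D_n\cap\{x>2\}}v.
\]
Let $v_0$ minimize $E_0$ under the conditions $v_y=0$ and $v(0,\cdot)=0$. Minimizing first in each tooth, we see that $v_0$ coincides for $x<2$ with the minimizer of \eqref{model}. So $n<\sup v_0<\infty$.

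Let $v_s$ minimize $E_s$ under the conditions $v(0,\cdot)=0$ and $0\le v\le\sup v_0+1$. We have $E_s(v_s)\le E_0(v_0)$. As $s\to0$, the functions $v_s$ are therefore bounded in $W^{1,p}(D_n)$, and $\partial_yv_s\to0$ in $L^p$. By lower semicontinuity and uniqueness, $v_s\rightharpoonup v_0$. Thus $\sup v_{s_n}>n$ if $s_n$ is small.

As in (c), the function $v_{s_n}$ satisfies \eqref{sub} in $H(R_n)$ for test functions vanishing on $O_n$. For $N\ge3$ this follows by integrating the planar inequality over the remaining variables. By (a), its extension by zero belongs to the class $\Sub$ of $H(\Om)$. Since $n$ is arbitrary, \eqref{M} gives $\M=\infty$ for $H(\Om)$.
\end{proof}

\section{Further remarks}

\noindent{\bf Geometric criteria.}
A bi-Lipschitz map changes volumes, perimeters and capacities by bounded factors. By Theorem \ref{t:unstable}, no condition that is unaffected by such changes characterizes $p$-active domains in general. This applies to integral conditions on isoperimetric or isocapacitary profiles, and to the validity of Sobolev or trace inequalities. Outside the hyperbolic class, the only necessary and sufficient condition we give is the analytic one of Theorem \ref{t:exact}.

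\medskip
\noindent{\bf Non-rectifiable boundaries.}
We have kept the standing assumptions of \cite{BGN} on $\partial\Om$. Boundaries carrying measures of other dimensions, which are allowed in \cite{DDEMM,WYY}, are not treated here.

\end{document}
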